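# What the femtoscopic correlation function determines for the $T_{cc}(3875)^+$ state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which properties of the $D^0D^{*+}$–$D^+D^{*0}$ system are fixed by a femtoscopic correlation function when the interaction is not parametrized. The interaction may be nonlocal and may couple to compact states. The source is a Gaussian of unknown radius $R$ plus an unknown off-shell operator. That operator and the interaction are only required to fall off like $e^{-r^2/b^2}$. We prove that for $b<\sqrt2R$ the $D^0D^{*+}$ correlation function, known exactly on any interval below the second threshold, determines the elastic amplitude at all energies and the source radius. For $b<R$ the same function determines the whole two-channel scattering matrix up to one sign, together with the radii and weights of both channels. The constant $\sqrt2$ is optimal: for every $b>\sqrt2R$ we construct a continuous family of systems with positive sources, different phase shifts and identical correlation functions.

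*Keywords:* Femtoscopy, $T_{cc}$, inverse problem

## I. Introduction

The $T_{cc}(3875)^+$ lies a few hundred keV below the $D^0D^{*+}$ threshold [1]. Since $DD^*$ scattering cannot be measured directly, correlation functions have been proposed as a probe of the interaction that binds it [2–4].

Vidaña, Feijoo, Albaladejo, Nieves and Oset [3] computed the two correlation functions with a separable interaction. They concluded that these mainly reveal the scattering lengths. They also noted that two observables are too few for three amplitudes, and suggested the optical theorem as a partial remedy. Later work [5,6] recovered more from synthetic data, including the pole, the effective ranges and the source size, by fitting potentials with a few parameters to the correlation functions of several channels.

Epelbaum, Heihoff, Meißner and Tscherwon [7] then raised a more basic objection. A unitary transformation leaves the scattering matrix unchanged, but it changes the correlation function if the source is held fixed. The size of this effect has been estimated in particular models [8,9], and a convention for matching source and interaction has been proposed [10]. These studies ask whether one amplitude can give different correlation functions. The extraction of amplitudes depends on the converse question: can different amplitudes give the same correlation function? To our knowledge this has not been answered for a general interaction.

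In this work we answer it for $s$ waves and find the range of the interaction at which the answer changes. The method is to continue the correlation function to large negative energy. There the tail of the source produces an exponentially growing term whose coefficient is on shell, while all off-shell terms grow more slowly.

That the outer part of the source probes on-shell quantities goes back to Lednický and Lyuboshits [11] (see also [12]), where it is used as an approximation for large sources. The passage from an exponentially small difference to an exact identity follows the pattern of Hardy's uncertainty principle and of the local Borg–Marchenko theorem [13].

Section II contains the formalism and the basic estimates. Section III applies them to the $T_{cc}$ channels. The two results are stated and proved in Sec. IV and compared with other approaches in Sec. V. Section VI gives the conclusions.

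## II. Formalism for the correlation function

We use nonrelativistic kinematics, stable mesons and an $s$-wave interaction. Channel 1 is $D^0D^{*+}$ and channel 2 is $D^+D^{*0}$. We rescale the radial coordinate of channel 2 so that both channels have the same reduced mass $\mu$, and set $2\mu=1$. On reduced radial functions,

$$H=H_0+V,\qquad H_0=\Big(-\frac{d^2}{dr^2}\Big)\oplus\Big(-\frac{d^2}{dr^2}+\Delta\Big)\oplus m_0 . \tag{1}$$

Here $\Delta>0$ is the threshold splitting, and the finite real symmetric matrix $m_0$ describes any number of compact states. The momenta are $k_1=k=\sqrt E$ and $k_2=\sqrt{E-\Delta}$, with ${\rm Im}\,k_j\ge0$. We write $(x,y)$ for the bilinear product, without complex conjugation.

Let $\rho_b$ multiply by $e^{-r^2/2b^2}$ in both channels and by 1 on the compact states. We say that an operator has **range $b$** if it equals $\rho_bB\rho_b$ with $B$ bounded, real and symmetric. It then also has every larger range. A bounded interaction that vanishes beyond a finite distance, local or not, has every range $b>0$.

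The source operator is

$$Q=W+\rho_bY\rho_b,\qquad W_j(r)=\frac{w_j}{2\sqrt\pi R_j^3}\,e^{-r^2/4R_j^2},\qquad w_j>0 . \tag{2}$$

$W$ is the usual Gaussian source, acting by multiplication in each channel. The second term is an arbitrary operator of range $b$. It can describe a non-Gaussian core or the direct production of compact states.

It also describes the ambiguity of Ref. [7]. Using $UHU^\dagger$ with the source $W$ is the same as using $H$ with the source $U^\dagger WU$. For a real unitary $U=1+\rho_bu\rho_b$ with $u$ bounded, this source has the form (2), because $W$ commutes with $\rho_b$.

Let $s_j=\sin(k_jr)/k_j$ be the free wave in channel $j$, and let $G=(E-H)^{-1}$. For ${\rm Im}\,E>0$ define

$$\psi_j=s_j+GVs_j,\qquad f_{ij}=-(s_i,V\psi_j),\qquad N_{ij}=(\psi_i,Q\psi_j). \tag{3}$$

If $V$ has range $b$, these functions are holomorphic, and $f$ and $N$ are symmetric. The boundary values of $f_{ij}$ are the scattering amplitudes.

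The compact operator $\rho_bG_0\rho_b$, with $G_0=(E-H_0)^{-1}$, continues analytically across the positive axis away from $\Delta$ and the bare masses. By the analytic Fredholm theorem, $f$ and $N$ have continuous boundary values outside a discrete set. By Schwarz reflection, a polynomial identity among these functions that holds on a real interval therefore holds for all ${\rm Im}\,E>0$.

The discontinuity of $G$ is $-2i\sum_jk_j\bar\psi_j(\psi_j,\cdot)$, summed over open channels [14]. This gives the unitarity relation

$$\psi_i=\sum_{j\ \rm open}\bar\psi_jM_{ji},\qquad M_{ji}=\delta_{ji}+2ik_jf_{ji}. \tag{4}$$

The diagonal elements $S_j\equiv M_{jj}$ are the elastic $S$-matrix elements. The free contribution of the Gaussian source is

$$\Gamma_j=(s_j,Ws_j)=\frac{w_j}{4R_j^2k_j^2}-g_j,\qquad g_j=\frac{w_j\,e^{-4R_j^2k_j^2}}{4R_j^2k_j^2}. \tag{5}$$

The coupled-channel Koonin–Pratt formula [3,15] for the $D^0D^{*+}$ pair reads $C=1+(\bar\psi_1,Q\psi_1)-\Gamma_1$. We leave $w_1$ free, so that it includes the purity of the sample. We also replace the 1 by an unknown real polynomial baseline $P(E)$. For $0<E<\Delta$, Eq. (4) gives $\bar\psi_1=\psi_1/S_1$, and hence

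$$C=P+\frac{N_{11}}{S_1}-\Gamma_1 . \tag{6}$$

### A. Growth at complex energy

Put $\kappa={\rm Im}\,k$, so that $\kappa^2=(|E|-{\rm Re}\,E)/2$. We write $A\lesssim B$ if $|A|/B$ is bounded by a constant times a power of $1+|E|$. The property we need is that, for ${\rm Im}\,E\ge1$,

$$f_{ij}\lesssim e^{\alpha\kappa^2},\qquad N_{ij}-\delta_{ij}\Gamma_j\lesssim e^{\beta\kappa^2},\qquad 0\le\alpha\le\beta . \tag{7}$$

*If $V$ and $Q-W$ have range $b$, then Eq. (7) holds with $\alpha=\beta=b^2$.*

To prove this, write $\rho=\rho_b$ and $V=\rho B\rho$. In this half-plane $\|G\|,\|G_0\|\le1$, so $\tau=B+B\rho G\rho B$ is uniformly bounded. We have

$$f_{ij}=-(\rho s_i,\tau\rho s_j),\qquad \chi_j\equiv\psi_j-s_j=G_0\rho\tau\rho s_j .$$

With $\kappa_j={\rm Im}\,k_j$ we have $|s_j|\le e^{\kappa_jr}$ and $|\kappa_j^2-\kappa^2|\le\Delta$. A Gaussian integral gives $\|\rho s_j\|\lesssim e^{b^2\kappa^2/2}$, and the same bound follows for $\|\chi_j\|$ and $\|\rho\psi_j\|$. This bounds $f_{ij}$, $(\chi_i,W\chi_j)$ and $(\rho\psi_i,Y\rho\psi_j)$.

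The remaining terms of $N_{ij}-\delta_{ij}\Gamma_j$ have the form

$$(Ws_i,\chi_j)=(\rho G_0Ws_i,\tau\rho s_j).$$

The kernel of $G_0$ in channel $i$ is bounded by $e^{-\kappa_i|r-r'|}$. Thus $|G_0Ws_i(r)|\le e^{\kappa_ir}\int W_i\,dr'$, and $\|\rho G_0Ws_i\|\lesssim e^{b^2\kappa^2/2}$. This completes the proof of Eq. (7).

### B. Isolating the Gaussian term

We use Carlson's theorem [16]: a function that is holomorphic and of exponential type in a closed half-plane, and decays exponentially at both ends of the boundary line, vanishes identically.

**Lemma.** *Let $g,g'$ be two functions of the form (5) for the same channel, with radii $R,R'\ge R_0$. Let $A,A'$ be holomorphic for ${\rm Im}\,E\ge1$, with $A,A'\lesssim e^{c\kappa^2}$ for some $c$. If $gA-g'A'\lesssim e^{\gamma\kappa^2}$ with $\gamma<4R_0^2$, then $gA=g'A'$.*

To see this, take $R'\le R$ and form

$$\Phi=k_j^2e^{4R'^2E}(gA-g'A')=c_1e^{-4(R^2-R'^2)E}A-c_2A' ,$$

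where $c_1,c_2$ are constants. This function is of exponential type.

On the line ${\rm Im}\,E=1$ one has $\kappa^2=\max(0,-{\rm Re}\,E)+O(1)$. The second form of $\Phi$ shows that it is polynomially bounded as ${\rm Re}\,E\to+\infty$. The first form shows that $\Phi\lesssim e^{-\eta|E|}$ as ${\rm Re}\,E\to-\infty$, with $\eta=4R'^2-\gamma>0$. Carlson's theorem applied to $\Phi e^{-\eta E/2}$ gives $\Phi=0$.

## III. The $T_{cc}(3875)^+$ with the $D^0D^{*+}$ and $D^+D^{*0}$ channels

The two thresholds differ by 1.4 MeV, so the window $0<E<\Delta$ corresponds to relative momenta below 52 MeV. The rescaling of channel 2 changes lengths by less than 0.1%.

The interactions used for this system are of three kinds.

1. A local Gaussian potential $V_0e^{-m_\pi^2r^2}$ [2] has, for real $V_0$, the range $b=1/m_\pi\simeq1.41$ fm.

2. A separable interaction with a Gaussian regulator, as in Ref. [17], has a factor $e^{-q^2/\Lambda^2}$ on each leg. Its form factor is $re^{-\Lambda^2r^2/4}$, so it has every range $b>\sqrt2/\Lambda$.

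3. The sharp cutoff of Ref. [3] has no Gaussian range, but it still satisfies Eq. (7), as we now show.

In the third case $V=\sum_{ij}v_{ij}|u_i\rangle\langle u_j|$, where $u_j$ is square integrable and has the momentum profile $\theta(q_{\max}-k_j)$. We take $q_{\max}^2>\Delta$. In place of Eq. (3) we set

$$\psi_i=s_i+\sum_jGu_j\,v_{ji},\qquad f=-v-v\,(u,Gu)\,v .$$

These functions are holomorphic for ${\rm Im}\,E>0$. For $E<q_{\max}^2$ their boundary values are the physical ones, are continuous outside a discrete set, and obey Eq. (4).

For ${\rm Im}\,E\ge1$, both $f$ and $\|\chi_j\|$ are bounded, while $\|Ws_i\|\lesssim e^{R_i^2\kappa^2}$. Hence Eq. (7) holds with

$$\alpha=0,\qquad \beta=\max(R_1^2,R_2^2,b^2), \tag{8}$$

where $b$ is now the range of $Q-W$ only.

## IV. Results

**Result 1.** *Consider two systems, the second marked by primes. Suppose that all source radii are at least $R_0$ and that both systems obey Eq. (7) with the same $\alpha$ and $\beta$. Suppose that $C=C'$ on some interval in $0<E<\Delta$.*

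*(a) If $\alpha+\beta<4R_0^2$, then $f_{11}=f_{11}'$ at all energies. Unless $f_{11}\equiv0$, also $R_1=R_1'$ and $w_1=w_1'$.*

*(b) If $3\alpha+\beta<4R_0^2$ and $f_{12}\not\equiv0$, then in addition $f_{22}=f_{22}'$, $f_{12}=\pm f_{12}'$, $R_2=R_2'$ and $w_2=w_2'$.*

For range $b$ the two conditions are $b<\sqrt2R_0$ and $b<R_0$. The two systems may differ in their interactions, in the number of compact states, in $Y$ and in $P$.

### A. The elastic amplitude

Write $N_{11}=\Gamma_1+n$. Multiplying $C=C'$ by $S_1S_1'$ and using Eq. (6) gives

$$\Gamma_1(1-S_1)S_1'-\Gamma_1'(1-S_1')S_1=n'S_1-nS_1'+(P'-P)S_1S_1' . \tag{9}$$

This identity extends to the upper half-plane, where its right-hand side is $\lesssim e^{(\alpha+\beta)\kappa^2}$. The terms on the left that come from the rational part of Eq. (5) obey the same bound. The Lemma then gives

$$g_1(1-S_1)S_1'=g_1'(1-S_1')S_1 . \tag{10}$$

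We now return to $0<E<\Delta$. There $S_1=e^{2i\delta}$ with $\delta$ real, and $g_1,g_1'$ are positive. Equation (10) becomes

$$g_1e^{-i\delta}\sin\delta=g_1'e^{-i\delta'}\sin\delta' .$$

If both sides vanish, then $S_1=S_1'=1$. Otherwise we divide the equation by its complex conjugate and again find $S_1=S_1'$. Thus $f_{11}=f_{11}'$ on the window, and by analyticity everywhere.

If $S_1\not\equiv1$, Eq. (10) gives $g_1=g_1'$, which fixes $R_1$ and $w_1$. This proves part (a).

### B. The unobserved channel

Above the second threshold (and below the cutoff, if there is one), Eq. (4) gives $\bar M=M^{-1}$. With $D=\det M$, it follows that

$$\bar\psi_1=\frac{S_2\psi_1-M_{21}\psi_2}{D},\qquad \bar S_1=\frac{S_2}{D},\qquad |D|=1, \tag{11}$$

$$\frac{M_{12}M_{21}}{D}=|S_1|^2-1=-4k_1k_2|f_{12}|^2 . \tag{12}$$

Since $f_{12}\not\equiv0$, Eq. (12) shows that $S_1\not\equiv1$, so all of part (a) applies. We can choose an interval above $\Delta$ on which $0<|S_1|<1$. On it $S_2$, $S_2'$, $f_{12}$ and $f_{12}'$ do not vanish.

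By Eq. (6) and part (a), the function $P+N_{11}/S_1$ is the same for both systems in the upper half-plane. Its boundary value on the chosen interval is then also the same. As $P$ is real, the combination

$$Z=\frac{\bar N_{11}}{\bar S_1}-\frac{N_{11}}{S_1}$$

is common to the two systems. Inserting Eq. (11) gives

$$Z=\frac{S_2N_{11}-2M_{21}N_{12}+M_{21}^2N_{22}/S_2}{D}-\frac{N_{11}}{S_1}.$$

With Eq. (12) and $M_{21}/M_{12}=k_2/k_1$, this becomes

$$Z=\big(|S_1|^2-1\big)\left[\frac{N_{11}}{S_1}+\frac{k_2N_{22}}{k_1S_2}+\frac{iN_{12}}{k_1f_{12}}\right]. \tag{13}$$

The prefactor is common to both systems and nonzero. Subtracting the common function $P+N_{11}/S_1$ from the bracket, we find that

$$\frac{k_2N_{22}}{S_2}+\frac{iN_{12}}{f_{12}}-k_1P$$

is common as well. Clearing denominators,

$$k_2(N_{22}S_2'-N_{22}'S_2)f_{12}f_{12}'=S_2S_2'\Big[k_1(P-P')f_{12}f_{12}'-i(N_{12}f_{12}'-N_{12}'f_{12})\Big]. \tag{14}$$

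This identity extends to the upper half-plane, where Eq. (7) turns it into

$$(g_2S_2'-g_2'S_2)f_{12}f_{12}'\lesssim e^{(3\alpha+\beta)\kappa^2}.$$

The Lemma gives $g_2S_2'=g_2'S_2$.

On the chosen interval $|S_2|=|S_1|=|S_2'|$, and $g_2,g_2'$ are positive. Hence $g_2=g_2'$ and $S_2=S_2'$. Then $D=D'$ by Eq. (11), and $f_{12}^2=f_{12}'^2$ by Eq. (12). This proves part (b).

The remaining sign cannot be determined. Reversing the sign of the channel-2 component of every state changes $f_{12}$ into $-f_{12}$ and leaves both correlation functions unchanged.

### C. The critical range

**Result 2.** *Let $b>\sqrt2R$ and $w>0$. There is a family of one-channel systems, labelled by a small real parameter $t$, with these properties:*

- *The interaction $V_t$ has range $b$.*
- *The source $Q_t$ is positive, and $Q_t-W$ has range $b$, where $W$ has the fixed radius $R$ and weight $w$.*
- *The correlation function does not depend on $t$ at any energy.*
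- *Different values of $t$ give different $S$-matrix elements at every positive energy.*

Adding a decoupled second channel shows that the constant $\sqrt2$ in Result 1(a) cannot be increased.

The idea is to choose a source that cancels all the resonance poles of the correlation function, after which the poles can be moved without leaving a trace. It suffices to treat $b<2R$. We fix $\sigma$ and $b_1$ with

$$2R^2<\sigma<b_1^2<b^2 .$$

Let $\mathcal D_c$ be the open disc $|\nu-c^2/2|<c^2/2$, which is the set ${\rm Re}(1/\nu)>1/c^2$. If $\nu\in\mathcal D_c$ is at distance $\delta$ or more from the boundary, then

$$|e^{-\nu E}|\le e^{c^2\kappa^2-\delta|E|}. \tag{15}$$

We also use the converse, which is Pólya's representation theorem [18]. Let $Z$ be entire and of exponential type, with $Z\lesssim e^{c^2\kappa^2-\delta|E|}$, $\delta\ge0$, on all but finitely many rays. Then $Z=\oint z(\nu)e^{-\nu E}d\nu$ with $z$ continuous, on any circle $|\nu-c^2/2|={\rm const}>c^2/2-\delta$.

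**Step 1. A reference potential.** Set

$$\omega(E)=1+e^{-\sigma E},\qquad F(k)=\exp\left[\frac1{2\pi i}\int_{-\infty}^{\infty}\frac{\ln\omega(q^2)}{q-k}\,dq\right].$$

Both $F$ and $1/F$ are holomorphic and bounded in the upper half $k$-plane, and $F\to1$ at infinity. On the real axis $F(-k)=\overline{F(k)}$ and $|F|^2=\omega$. The function $S=F(-k)/F(k)=\omega/F^2$ is therefore unimodular, with $S(0)=1$ and winding number zero.

For $x>0$ its Marchenko kernel is

$$\mathcal F(x)=\frac1{2\pi}\int(1-S)e^{ikx}dk=-\frac1{2\pi}\int\frac{e^{-\sigma k^2+ikx}}{F(k)^2}\,dk ,$$

because the holomorphic term $1-F^{-2}$ does not contribute. Moving the contour to ${\rm Im}\,k=x/2\sigma$ gives $|\mathcal F|+|\mathcal F'|\le{\rm const}\,(1+x)e^{-x^2/4\sigma}$.

Marchenko's inverse theorem [19] then provides a real local potential $V$ without bound states, with Jost function $F$. It is bounded by a constant times $|\mathcal F'(2r)|+(\int_{2r}^\infty|\mathcal F'|)^2$. Thus $|V|\le{\rm const}\,(1+r)e^{-r^2/\sigma}$, and $V$ has range $b_1$.

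We need these standard properties of $H=H_0+V$ [19]:

- The Jost solution obeys $|e(k,r)|\le{\rm const}\,e^{-\kappa r}$.
- The regular solution $\varphi=F\psi=[F(-k)e(k,r)-F(k)e(-k,r)]/2ik$ is entire in $E$ and obeys $|\varphi|\le{\rm const}\,re^{\kappa r}$.
- The resolvent kernel is $G(r,r')=-\varphi(r_<)e(k,r_>)/F$.
- The map $y\mapsto(y,\varphi)$ is unitary onto $L^2(d\varrho)$, with $d\varrho=k\,dE/\pi\omega$.

**Step 2. Vectors with a prescribed transform.** Let $a$ be entire with $|a|\le e^{c^2\kappa^2/2-\delta|E|}$ for some $\delta>0$. The vector $y$ with $(y,\varphi)=a$ is

$$y(r)=\int a\,\varphi\,d\varrho=\frac1{\pi i}\int_{-\infty}^\infty a(k^2)\,\frac{k\,e(k,r)}{F(k)}\,dk .$$

Moving the contour to ${\rm Im}\,k=r/c^2$ gives $|y|\le{\rm const}\,(1+r)\,e^{-r^2/2c^2-\delta r^2/c^4}$. Hence

$$\|y/\rho_c\|\le{\rm const}, \tag{16}$$

with a constant that does not depend on $a$.

**Step 3. A positive source that cancels the poles.** We write $A\equiv A'$ when $A-A'$ is $\omega$ times an entire function of exponential type. We seek a source $Q\ge W$ with $(\varphi,Q\varphi)\equiv0$.

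First we reduce the Gaussian part. Let

$$\tilde\Gamma=w\,\frac{1-e^{-(4R^2-\sigma)E}}{4R^2E},\qquad\text{so that}\qquad \omega\tilde\Gamma-\Gamma=w\,\frac{e^{-\sigma E}-e^{-(4R^2-\sigma)E}}{4R^2E}\lesssim e^{\sigma\kappa^2}.$$

The last bound uses $4R^2-\sigma<\sigma$. The function

$$\Theta_0=F^2\tilde\Gamma-\frac1\pi\int_0^\infty\frac{{\rm Im}(F^2\tilde\Gamma)(E')}{E'-E}\,dE'$$

has no cut, and its second term is bounded. It is therefore real, entire and of exponential type.

By Eq. (7), $(\varphi,W\varphi)-F^2\Gamma\lesssim e^{b_1^2\kappa^2}$. The real entire function

$$Z_0=(\varphi,W\varphi)-\omega\Theta_0$$

thus obeys $Z_0\lesssim e^{b_1^2\kappa^2}$ on all nonreal rays.

We represent $-Z_0$ by Pólya's theorem on a circle just outside $\mathcal D_{b_1}$. This circle lies in $\mathcal D_b$ except near $\nu=0$. On a small arc there we use $e^{-\nu E}\equiv-e^{-(\nu+\sigma)E}$, which moves the arc into $\mathcal D_b$. Therefore $-Z_0$ is congruent to a superposition of functions ${\rm Re}(ze^{-\nu E})$, with $\nu$ in a compact subset of $\mathcal D_b$. Real parts are taken for real $E$ and then continued.

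Each of these functions is congruent to a sum of squares. Indeed,

$${\rm Re}(ze^{-\nu E})=2\big[{\rm Re}(\sqrt z\,e^{-\nu E/2})\big]^2-|z|\,e^{-uE},\qquad u={\rm Re}\,\nu .$$

To treat the negative term, choose $u_0\le u\le u_1=u_0+\sigma$ within a fixed compact subinterval of $(0,b^2)$. Put

$$\theta=\frac{u_1-u}{\sigma},\qquad K(u,v)=\frac{(\min(u,v)-u_0)(u_1-\max(u,v))}{\sigma}\ge0 .$$

Linear interpolation in $u$, with its exact remainder, gives

$$e^{-uE}=\theta e^{-u_0E}+(1-\theta)e^{-u_1E}-\int_{u_0}^{u_1}K(u,v)\,E^2e^{-vE}dv .$$

Since $e^{-u_0E}\equiv-e^{-u_1E}$, it follows that

$$-e^{-uE}\equiv\theta\big(e^{-u_1E/2}\big)^2+(1-\theta)\big(e^{-u_0E/2}\big)^2+\int_{u_0}^{u_1}K(u,v)\big(Ee^{-vE/2}\big)^2dv . \tag{17}$$

Altogether $-Z_0\equiv\int a_x^2\,d\lambda(x)$, with real entire functions $a_x$ and a finite positive measure $\lambda$. All the exponents involved lie in a compact subset of $\mathcal D_b$, and hence of $\mathcal D_{b_2}$ for some $b_2\in(b_1,b)$.

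By Eqs. (15) and (16) there are real vectors $y_x$ with $(y_x,\varphi)=a_x$ and $\|y_x/\rho_{b_2}\|$ uniformly bounded. The source

$$Q=W+\int|y_x\rangle\langle y_x|\,d\lambda(x)$$

satisfies $Q\ge W$, and $Q-W$ has range $b_2$. By construction

$$(\varphi,Q\varphi)=\omega\,\Theta , \tag{18}$$

with $\Theta$ entire and of exponential type.

Equation (7) gives $\omega\Theta\lesssim|\Gamma|+e^{b_2^2\kappa^2}$. On rays with ${\rm Re}\,E>0$ we have $\omega\to1$, and on rays with ${\rm Re}\,E<0$ we have $|\omega|\sim e^{\sigma|{\rm Re}\,E|}$. Since $4R^2-\sigma<b_2^2$, it follows that, off the two axes,

$$\Theta\lesssim e^{b_2^2\kappa^2}. \tag{19}$$

**Step 4. Changing the phase shift.** Choose $\varepsilon>0$ with $b_2^2+4\varepsilon\le b^2$. Let $h$ be the real vector with transform

$$\hat h\equiv(h,\varphi)=e^{-\varepsilon E},\qquad |\hat h|=e^{2\varepsilon\kappa^2-\varepsilon|E|}.$$

By Step 2, the interaction $V_t=V+t|h\rangle\langle h|$ has range $b$.

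The kernel bound $|G(r,r')|\le{\rm const}\,r_<$ shows that $Gh(r)$ and $m=(h,Gh)$ are bounded on the whole cut plane. On the positive axis ${\rm Im}\,m=-k\hat h^2/\omega$. Put $d=1-tm$, and take $|t|$ so small that $|tm|\le1/2$.

The standard solution of a rank-one perturbation [20] gives the scattering states $\varphi_t/(Fd)$, where

$$\varphi_t=d\,\varphi+t\hat h\,Gh,\qquad \omega_t\equiv|Fd|^2=\omega d^2-2ikt\,\hat h^2d .$$

The functions $\varphi_t$ are complete with the measure $d\varrho_t=d\varrho/|d|^2$. Both $\varphi_t$ and $\omega_t$ are real on the positive axis, so they have no cut and are entire. The $S$-matrix element is

$$S_t=S\,\frac{\bar d}{d}=S\left(1-\frac{2ik\hat h^2}{\omega}\,\frac{t}{1-tm}\right). \tag{20}$$

At each $E>0$ this is an injective function of $t$.

To keep the correlation function fixed, we must supply the missing amount $Z_t=\omega_t\Theta-(\varphi_t,Q\varphi_t)$. By Eq. (18) the terms $d^2\omega\Theta$ cancel, leaving

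$$Z_t=-2ikt\,\hat h^2d\,\Theta-2t\,d\,\hat h\,(\varphi,QGh)-t^2\hat h^2(Gh,QGh). \tag{21}$$

This is a quadratic polynomial in $t$ without constant term, and its coefficients are entire and of exponential type.

Every term contains $\hat h$ or $\hat h^2$. The other factors are $\lesssim e^{b_2^2\kappa^2}$, by Eq. (19) and the bounds on $\varphi$ and $Gh$. Each coefficient is therefore $\lesssim e^{b^2\kappa^2-\varepsilon|E|}$ off the axes. Pólya's theorem gives

$$Z_t=\oint z_t(\nu)e^{-\nu E}d\nu,\qquad |z_t|\le{\rm const}\,|t| ,$$

on a fixed circle inside $\mathcal D_b$.

**Step 5. The compensating source.** For $\nu$ on this circle put $a=e^{-\nu E/2}$ and $y_\nu=\int a\,\varphi_t\,d\varrho_t$, so that $(y_\nu,\varphi_t)=a$.

Let $G_t$ be the resolvent of $H_0+V_t$. From $\varphi=\varphi_t/d-t\hat h\,G_th$ and $(h,\varphi_t)=\hat h$ we obtain

$$(y_\nu,\varphi)=\frac{a(E)}{d(E)}-t\,\hat h(E)\int\frac{a(E')\hat h(E')}{E-E'}\,d\varrho_t(E') . \tag{22}$$

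The jumps of the two terms across the positive axis are $\mp2\pi i\,t\,a\hat h^2\,d\varrho_t/dE$. They cancel, so the right-hand side is entire.

The integral is bounded, because its density is Hölder continuous and decays exponentially. The right-hand side is thus bounded by ${\rm const}\,(|a|+|\hat h|)$. Step 2 then shows that $\|y_\nu/\rho_b\|$ is bounded uniformly in $\nu$ and $t$.

We define

$$Q_t=Q+{\rm Re}\oint z_t(\nu)\,y_\nu\otimes y_\nu\,d\nu ,$$

where $y\otimes y$ has the kernel $y(r)y(r')$. The added operator has the form $\rho_bY_t\rho_b$ with $\|Y_t\|\le{\rm const}\,|t|$. Since $b<2R$, we have $Q\ge W\ge{\rm const}\,\rho_b^2$ with a positive constant. Hence $Q_t\ge0$ for small $|t|$.

Finally, $(\varphi_t,Q_t\varphi_t)=(\varphi_t,Q\varphi_t)+Z_t=\omega_t\Theta$. The correlation function is

$$C_t=1+\frac{(\varphi_t,Q_t\varphi_t)}{\omega_t}-\Gamma=1+\Theta-\Gamma ,$$

which does not depend on $t$. Together with Eq. (20), this proves Result 2.

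## V. Comparison with other schemes

For the interactions of Sec. III, the conditions of Result 1 are as follows. Any off-shell source term is taken to satisfy the same bound on its range.

| Interaction | $f_{11}$, $R_1$, $w_1$ are determined if | All amplitudes, radii and weights are determined if |
|---|---|---|
| Bounded, of finite range | always | always |
| General, of range $b$ | $b<\sqrt2R_0$ | $b<R_0$ |
| Real potential $e^{-m_\pi^2r^2}$ | $R_0\ge1.0$ fm | $R_0\ge1.42$ fm |
| Gaussian regulator $\Lambda$ | $\Lambda R_0>1$ | $\Lambda R_0>\sqrt2$ |
| Sharp cutoff | $R_1,R_2,b<2R_0$ | $R_1,R_2,b<2R_0$ |

The last column assumes that the channels are coupled. For $R_0=1$ fm, the conditions on the Gaussian regulator are met for $\Lambda\ge200$ MeV and $\Lambda\ge280$ MeV, respectively.

The counting argument of Ref. [3] applies at a single energy. Once the energy dependence is used, one correlation function suffices for all three amplitudes. It therefore fixes the position of the $T_{cc}$ pole, its couplings up to their relative sign, and both scattering lengths and effective ranges. This is compatible with the weak numerical sensitivity found in Ref. [3], which concerns data of finite precision.

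The fits of Refs. [5,6] search within a potential with a few parameters and a common source radius. Result 1 shows that no competing amplitude exists in an infinite-dimensional class of interactions and sources. It also shows that the second correlation function and the assumption of isospin symmetry are not needed for uniqueness. The undetermined sign of $f_{12}$ interchanges the $I=0$ and $I=1$ combinations, so the isospin of the $T_{cc}$ must be taken from other data.

Regarding Ref. [7], off-shell transformations do change the correlation function. When all ranges are below $\sqrt2R$, however, they can never turn it into the correlation function of a different elastic amplitude. Above that range, Result 2 shows that exact data no longer suffice unless more is assumed about the source. The particular transformations of Ref. [7] have exponential tails and are not covered by Result 1.

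## VI. Conclusions

We have shown that a single $D^0D^{*+}$ correlation function determines the two-channel $T_{cc}$ scattering matrix, up to the sign of the transition amplitude, along with the source radii and weights. No parametrization of the interaction is needed, and an arbitrary short-range off-shell term in the source is allowed. For the elastic amplitude we have found the critical range, $b=\sqrt2R$, which separates uniqueness from continuous ambiguity.

These results concern exact data. They rely on analytic continuation and on the Gaussian tail of the source, and they give no error bars for a real measurement. We have not included the $D^*$ width, the long-range part of pion exchange, relativistic kinematics or higher partial waves.

Three questions remain open: the borderline case $b=\sqrt2R$, whether $b<R$ is optimal for the second channel, and whether a larger range is allowed when the source is known to be exactly Gaussian.
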